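\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ac}{\mathcal{A}}

\begin{document}

\title{A Half-Bit Bound on the Feedback Gain of Arbitrary Additive-Noise Channels and Some Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cover and Pombra proved that feedback increases the capacity of a power-constrained channel with Gaussian noise by at most half a bit per channel use. It is shown here that the same bound holds for every additive noise. No stationarity, ergodicity, density or moment is required. The proof converts any feedback code into a random code without feedback, whose rate is smaller by half a bit and whose error probability is asymptotically no larger for each individual noise sequence. The constant is best possible, already among stationary Markov noises. The other classical bound for Gaussian noise, that feedback at most doubles the capacity, fails with any factor: when the capacity $C$ without feedback is small, the feedback capacity can be of order $\sqrt{C}$, and it never exceeds $C+\sqrt{2C}$ nats. Finally, the same conversion bounds the feedback gain by one bit under a peak constraint, and by half a bit per user on multiple-access channels.
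\end{abstract}

\section{Introduction}
\label{sec:intro}

Noise with memory can be partly predicted. A transmitter that observes the past channel outputs can adapt its signal to this prediction, and the capacity $\CFB$ with feedback may then exceed the capacity $C$ without it. For Gaussian noise under a power constraint, the gain is limited by two textbook inequalities,\footnote{Logarithms are natural and rates are in nats, so that half a bit is $\frac12\log2$.}
\begin{equation}
\label{eq:classical}
\CFB\le C+\tfrac12\log2
\qquad\text{and}\qquad
\CFB\le 2C .
\end{equation}
Impulsive noise, bursty noise and interference from coded transmissions are far from Gaussian, and they can be much more predictable than their covariance suggests. This paper determines which of the two inequalities holds for arbitrary noise.

The existing results mostly concern the Gaussian case. The factor of two is due to Pinsker and to Ebert \cite{ebert}. In \cite{cp}, Cover and Pombra characterized the feedback capacity and derived both bounds in (\ref{eq:classical}) from determinant inequalities. Refinements were obtained in \cite{dembo,cy}, the capacity for stationary Gaussian noise was characterized in \cite{kim}, and multiple-access channels were treated in \cite{pc}. For non-Gaussian noise, one can compare the channel with the Gaussian channel of the same noise covariance, as in \cite{ihara}. This adds to the half bit the divergence rate of the noise from that Gaussian process, which can be arbitrarily large or infinite. On discrete additive-noise channels feedback gives no gain when the input is unconstrained \cite{alajaji}, but it can give a gain under an input cost; see \cite{sal}. With a cost constraint on the output, the gain can be unbounded \cite{gastpar}. The closest result that covers all noise laws is that of Zamir and Erez \cite{ze}: a white Gaussian input is within half a bit of the capacity \emph{without} feedback. We know of no earlier bound on the power-constrained feedback gain that is independent of the noise law.

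Since neither capacity is tractable for general noise, we compare codes directly. The transmitter of the new system uses a white Gaussian codebook. For each candidate codeword, the receiver computes the noise sequence that would explain its observation. It then runs the given feedback system on that sequence with a dummy message, and checks whether the dummy message is decoded correctly. A volume argument shows that wrong candidates rarely pass this check together with a comparison of two Gaussian metrics. Reading a code as a hypothesis test is a familiar device from converse proofs \cite{ppv}; here the test serves as a decoder.

Our main result is that $\CFB\le C+\frac12\log2$ for every additive noise, and that no smaller constant has this property. The upper bound holds at every error probability, and has a finite-length form valid for each individual noise sequence.

We also obtain three further results. First, the factor of two in (\ref{eq:classical}) is special to Gaussian noise: the largest feedback capacity compatible with $C\le c$ is of exact order $\sqrt c$ as $c\to0$. Second, under any symmetric convex input constraint, feedback gains at most one bit. Finally, on a multiple-access channel with arbitrary additive noise, it gains at most half a bit per user.

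Section \ref{sec:reduction} constructs the conversion, and Section \ref{sec:power} derives the half-bit bound from it. Section \ref{sec:sharp} shows that the bound is sharp. Section \ref{sec:small} treats channels of small capacity, and Section \ref{sec:ext} treats other constraints and multiple access. Section \ref{sec:concl} concludes. The longer derivations are in the Supplementary Material.

\section{General Reduction for Feedback Codes}
\label{sec:reduction}

Consider the real channel
\begin{equation}
\label{eq:channel}
Y_i=X_i+Z_i,\qquad i=1,\dots,n,
\end{equation}
whose input vector must lie in a nonempty Borel set $\Kc\subset\R^n$. A feedback code with $M$ messages consists of Borel encoding maps $x_i=f_i(w,y_1,\dots,y_{i-1})$ and a Borel decoder $d:\R^n\to\{1,\dots,M\}$. A message $w$ and a noise sequence $z\in\R^n$ determine the input $x(w,z)$ and the output
\[
T_w(z)=z+x(w,z).
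\]
We require $x(w,z)\in\Kc$ for all $w$ and $z$. The error probability on the sequence $z$ is
\[
e(z)=\frac1M\,\#\{w:\ d(T_w(z))\ne w\}.
\]
The map $T_w$ is a bijection of $\R^n$, with inverse $z_i=y_i-f_i(w,y_1,\dots,y_{i-1})$. The inverse shifts each coordinate by a function of the earlier ones. By Fubini's theorem, $T_w$ therefore \emph{preserves Lebesgue measure}. This is the only consequence of causality that the reduction needs.

Fix two probability densities $\phi,\psi$ on $\R^n$ and a number $L>0$. Let $G$ have density $\phi$, and let $W$ be uniform on $\{1,\dots,M\}$ and independent of $G$. Define
\begin{align}
\tau&=\sup_{x\in\Kc}\ \Pr\left[\phi(G)>L\,\psi(x-G)\right],\label{eq:tau}\\
\Ac_w&=\left\{(z,g):\ d(T_w(z))=w\ \text{ and }\ \phi(g)\le L\,\psi(x(w,z)-g)\right\}.\label{eq:A}
\end{align}
The sets $\Ac_w$ have two properties. By the union bound, for every $z$,
\begin{equation}
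\label{eq:miss}
\Pr[(z,G)\notin\Ac_W]\le e(z)+\tau .
\end{equation}
Next fix $y\in\R^n$. If $g=y-z$, then $x(w,z)-g=T_w(z)-y$. Hence
\begin{align}
\Pr[(y-G,G)\in\Ac_W]
&=\frac1M\sum_w\int\phi(y-z)\,\one\{(z,y-z)\in\Ac_w\}\,dz\nonumber\\
&\le\frac LM\sum_w\int\psi(T_w(z)-y)\,\one\{d(T_w(z))=w\}\,dz\nonumber\\
&=\frac LM\sum_w\int\psi(t-y)\,\one\{d(t)=w\}\,dt\ =\ \frac LM .
\label{eq:false}
\end{align}
In the last line we substituted $t=T_w(z)$, and used that the decoding regions partition $\R^n$.

We now build a code without feedback. Draw $G_1,\dots,G_{M'}$ independently from $\phi$. To send the message $m$, transmit $G_m$ if it lies in $\Kc$, and a fixed point of $\Kc$ otherwise. The decoder draws an independent dummy message $W$. On receiving $y$, it looks for a unique $m$ such that $(y-G_m,G_m)\in\Ac_W$.

Suppose that $m$ is sent and the noise is $z$, and put $Y'=G_m+z$. An error requires one of three events: $G_m\notin\Kc$; or $(z,G_m)\notin\Ac_W$; or $(Y'-G_{m'},G_{m'})\in\Ac_W$ for some $m'\ne m$. Since $Y'$ is independent of $(G_{m'},W)$, the bounds (\ref{eq:miss}) and (\ref{eq:false}) prove the following.

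\begin{prop}
\label{prop:reduction}
For every feedback code with $M$ messages and every $M'\ge1$, the random code above has $M'$ messages, has all its codewords in $\Kc$, and uses no feedback. For every message and every $z\in\R^n$, its error probability is at most
\begin{equation}
\label{eq:oneshot}
e(z)+\tau+\Pr[G\notin\Kc]+\frac{(M'-1)L}{M}.
\end{equation}
\end{prop}

The construction does not refer to a noise law, so it also applies to compound and arbitrarily varying noise under random coding. When $Z$ has a given law and is independent of the message, we may average (\ref{eq:oneshot}) over $Z$. Some realization of the codebook and of $W$ is then a deterministic code whose average error probability obeys the averaged bound.

\section{Channels with a Power Constraint: The Half-Bit Bound}
\label{sec:power}

Let $\Kc=\{x:\|x\|^2\le nP\}$ with $P>0$. A \emph{noise} is any sequence of probability laws on $\R^n$, $n\ge1$, and the noise vector is independent of the message. For $0\le\epsilon<1$, a rate $R$ is $\epsilon$-achievable if there are codes with $\liminf\frac1n\log M\ge R$ whose average error probabilities have limit superior at most $\epsilon$. The suprema of such rates with and without feedback are $\CFB^\epsilon$ and $C^\epsilon$; they may be infinite. We omit the superscript when $\epsilon=0$.

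Let $\gamma_v$ be the density of $\mathcal N(0,vI_n)$, and choose $\phi=\gamma_v$ and $\psi=\gamma_{v+P}$. Whatever the feedback encoder does, its output $x$ is nearly orthogonal to an independent Gaussian vector $G$, so that $x-G$ has power at most about $v+P$. More precisely, for all $v,t>0$,
\begin{equation}
\label{eq:tail}
\log L=\frac n2\log\Big(1+\frac Pv\Big)+t
\qquad\text{gives}\qquad
\tau\le\frac{n}{2t^2}.
\end{equation}
In Supplementary Material \ref{app:half} we verify (\ref{eq:tail}) and take $v$ slightly below $P$, which yields the main result.

\begin{prop}
\label{prop:half}
Let $0<\delta<1$. For every feedback code of power $P$ with $M$ messages, there is a random code of power $P$ without feedback, with
\begin{equation}
\label{eq:finite}
\log M'\ \ge\ \log M-\frac n2\log2-2\sqrt{n/\delta}-\log\frac1\delta ,
\end{equation}
whose error probability is at most $e(z)+3\delta$ for every $z\in\R^n$. Consequently, for every noise and every $0\le\epsilon<1$,
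\begin{equation}
\label{eq:half}
\CFB^\epsilon\ \le\ C^\epsilon+\tfrac12\log2 .
\end{equation}
\end{prop}

\subsubsection*{Remark on Intersymbol Interference and Fading}

The result extends to $Y=HX+Z$, where $H$ is lower triangular with nonzero diagonal and known to the receiver. The pair $(H,Z)$ may have any joint law, independent of the message, and the feedback encoder may even know $H$ in advance. Indeed, multiplication by $H^{-1}$ is causal and causally invertible. For each $H$ we thus have a feedback code for (\ref{eq:channel}) with noise $H^{-1}Z$. In the reduction, only the new decoder depends on that code, and hence on $H$.

\subsubsection*{Remark on the Expected Power Constraint}

The bound in \cite{cp} is stated for $n$-letter mutual informations, with the power averaged over the noise. That form also extends. Let $B$ and $N$ be arbitrarily dependent random vectors in $\R^n$ with finite second moments and with $h(B)$ finite. If $G\sim\gamma_v$ is independent of $(B,N)$, then
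\begin{equation}
\label{eq:entropy}
h(B)\le h(N+G)+\frac n2\log\Big(1+\frac{\E\|B-N\|^2}{nv}\Big).
\end{equation}
When $B-N$ is independent of $N$, this is essentially the bound of \cite{ze}. With $\log(1+s)$ weakened to $s$, it is a known regularization inequality for the heat flow \cite{bgl}. Supplementary Material \ref{app:entropy} proves (\ref{eq:entropy}) and the following consequence, whose Gaussian case corresponds to the bounds of \cite{cp,cy}.

\begin{prop}
\label{prop:mi}
Let $Z$ have finite second moments and finite differential entropy. For every feedback encoder with message $W$ and $\E\|X\|^2\le nP$, and for $G\sim\gamma_v$ independent of $Z$,
\[
I(W;Y)\le I(G;G+Z)+\frac n2\log\Big(1+\frac Pv\Big).
\]
\end{prop}

For the operational statement (\ref{eq:half}) with non-ergodic noise, the power cannot be averaged over the noise. Let the noise be standard white Gaussian with probability $\alpha$, and identically zero otherwise. Then $C=\frac12\log(1+P)$. A feedback encoder learns the mode from the first sample, and an averaged constraint would let it use power $P/(2\alpha)$ in the noisy mode and $P/2$ in the other. The gain would be unbounded as $\alpha\to0$.

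\section{Channels with Predictable Noise: Sharpness}
\label{sec:sharp}

Suppose that the noise has power $P$. An independent input produces an output of power $2P$, whereas an input that copies the noise produces power $4P$. The ratio corresponds to half a bit. To realize it, we use a noise that the transmitter can predict, but that looks white after a small perturbation.

Let $q$ be a power of two. Let $D_i$ be uniform on $\{0,\dots,q-1\}$ and $F_i$ uniform on $(0,1)$, all independent. With $\Phi$ the standard normal distribution function, put
\begin{equation}
\label{eq:digits}
Z_i=\sqrt P\ \Phi^{-1}(V_i),\qquad V_i=\frac{D_i}{q}+\frac{D_{i+1}+F_i}{q^2}.
\end{equation}
This is a stationary Markov chain with $\mathcal N(0,P)$ marginals. The second base-$q$ digit of $V_{i-1}$ is the first digit of $V_i$. A feedback encoder therefore knows the predictor $\mu(D_i)=\E[Z_i\mid D_i]$ before time $i$, and it can send
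\begin{equation}
\label{eq:scheme}
X_i=b\,\mu(D_i)+U_i,\qquad b=\sqrt{1-u/P},
\end{equation}
where the message is carried by a Gaussian sequence $U_i$ of small power $u$. Let $d_q=\E(Z_i-\mu(D_i))^2$, which tends to zero as $q\to\infty$ by martingale convergence. The evaluation in Supplementary Material \ref{app:sharp} gives the following.

\begin{prop}
\label{prop:sharp}
For the noise (\ref{eq:digits}) and every $0<u<P$,
\begin{equation}
\label{eq:sharp}
C\le\log q+\tfrac12\log2,\qquad
\CFB\ge\log q+\log(1+b)-\tfrac12\log\Big(1+\frac{9d_q}{u}\Big).
\end{equation}
Letting $q\to\infty$ and then $u\to0$, the supremum of $\CFB-C$ over noises of finite capacity is exactly $\frac12\log2$, for every $P>0$.
\end{prop}

\section{Channels with Small Capacity}
\label{sec:small}

When $C$ is small, half a bit is a weak bound, and for Gaussian noise the factor of two takes over. For general noise we use the freedom in the parameter $v$. By (\ref{eq:tail}), a Gaussian codebook of power $kP$ loses only $\frac12\log(1+1/k)$ against feedback codes of power $P$. On the other hand, its rate is at most $kC$. Supplementary Material \ref{app:small} proves this for arbitrary noise, and gives the following.

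\begin{prop}
\label{prop:small}
For every noise and every integer $k\ge1$,
\begin{equation}
\label{eq:family}
\CFB\le kC+\tfrac12\log\Big(1+\frac1k\Big).
\end{equation}
In particular $\CFB\le C+\sqrt{2C}$, and $C=0$ implies $\CFB=0$.
\end{prop}

{\it Example:} Noise that announces its quiet samples

Let $0<c\le\frac12$ and $\alpha=\frac23\sqrt c$. Let $S_i$ be Bernoulli with mean $\alpha$ and $N_i$ standard normal, all independent. Put
\begin{equation}
\label{eq:quiet}
Z_i=A\,S_{i+1}+\sigma_{S_i}N_i,\qquad \sigma_1^2=\frac{P}{4\alpha},\qquad\sigma_0^2=\frac{P}{\alpha^3}.
\end{equation}
An impulse of height $A$ precedes each sample of low variance. With feedback, the transmitter can save its energy for those samples; without feedback, it has to spread the energy over all of them. The two rates are estimated in Supplementary Material \ref{app:quiet}.

\begin{prop}
\label{prop:quiet}
For all sufficiently large $A$, the stationary ergodic noise (\ref{eq:quiet}) has $C\le c$ and $\CFB\ge\frac12\sqrt c$. Hence, for $0<c\le\frac12$,
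\[
\tfrac12\sqrt c\ \le\ \sup\{\CFB:\ C\le c\}\ \le\ c+\sqrt{2c},
\]
and the ratio $\CFB/C$ is unbounded.
\end{prop}

\section{Other Input Constraints and Multiple Access}
\label{sec:ext}

\subsection{Convex Input Constraints}

Let $\Kc$ be a convex body, that is, compact and convex with nonempty interior. In Proposition \ref{prop:reduction}, take $\phi$ uniform on $\Kc$, $\psi$ uniform on $\Kc-\Kc$, and $L=\mathrm{vol}(\Kc-\Kc)/\mathrm{vol}(\Kc)$. Then $\tau=0$ and $\Pr[G\notin\Kc]=0$. If $\Kc$ has a center of symmetry, then $L=2^n$. In general $L\le\binom{2n}{n}\le4^n$, by the Rogers--Shephard inequality \cite{rs}. Choosing $M'=\lceil M/(nL)\rceil$ adds at most $1/n$ to the error probability, and proves the following.

\begin{prop}
\label{prop:convex}
Let the input at each length $n$ be constrained to a convex body. For every noise and every $0\le\epsilon<1$, feedback increases the $\epsilon$-capacity by at most two bits per channel use, and by at most one bit if the bodies are centrally symmetric.
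\end{prop}

The one-bit bound covers a peak constraint, alone or together with a power constraint. The two-bit bound covers nonnegative inputs with bounded mean, as in optical intensity channels.

\subsection{Multiple-Access Channels}

Now let $Y_i=X_{1,i}+\dots+X_{K,i}+Z_i$. The $K$ users have independent messages and powers $P_1,\dots,P_K>0$, and with feedback each of them observes the past outputs. Applying the test (\ref{eq:A}) to every subset of users gives the following; see Supplementary Material \ref{app:mac}.

\begin{prop}
\label{prop:mac}
For every noise, if $(R_1,\dots,R_K)$ is achievable with feedback, then the rates $\max\{R_k-\frac12\log2,\,0\}$, $k=1,\dots,K$, are jointly achievable without feedback.
\end{prop}

\section{Conclusions}
\label{sec:concl}

The half-bit bound on the feedback gain follows from additivity, causality and the power constraint alone, and half a bit is the exact worst case over all noises. The factor-of-two bound depends on the noise law, and in general a square-root law replaces it.

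Two constants remain undetermined. In the square-root law, we have located the leading constant only between $1/2$ and $\sqrt2$. For a peak constraint, we do not know whether one bit is the exact worst case. The conversion is also not computationally efficient, since its decoder runs the feedback system once for each codeword.

\newpage
\section*{Supplementary Material}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Derivation of Eqn. (\ref{eq:tail}) and Proposition \ref{prop:half}}
\label{app:half}

Let $\|x\|^2\le nP$ and $G\sim\gamma_v$. Then
\[
\log\frac{\gamma_v(G)}{\gamma_{v+P}(x-G)}=\frac n2\log\Big(1+\frac Pv\Big)+\Lambda,
\qquad
\Lambda=\frac{\|x\|^2-2\langle x,G\rangle}{2(v+P)}-\frac{P\|G\|^2}{2v(v+P)} .
\]
Here $\E\Lambda=(\|x\|^2-nP)/(2(v+P))\le0$. Since $\langle x,G\rangle$ and $\|G\|^2$ are uncorrelated,
\[
\mathrm{var}\,\Lambda=\frac{v\|x\|^2}{(v+P)^2}+\frac{nP^2}{2(v+P)^2}
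\le\frac n2\cdot\frac{2vP+P^2}{(v+P)^2}\le\frac n2 .
\]
Chebyshev's inequality gives (\ref{eq:tail}).

Choose $v=P/(1+\sqrt{2/(n\delta)})$ and $t=\sqrt{n/(2\delta)}$, so that $\tau\le\delta$. The variable $\|G\|^2/v$ has mean $n$ and variance $2n$, and therefore
\[
\Pr[G\notin\Kc]=\Pr\big[\|G\|^2/v>n+\sqrt{2n/\delta}\,\big]\le\delta .
\]
With $M'=\lceil\delta M/L\rceil$, the last term of (\ref{eq:oneshot}) is also at most $\delta$. From $\log(2+s)\le\log2+s/2$ we get
\[
\log L\le\frac n2\log2+\frac32\sqrt{\frac{n}{2\delta}}\le\frac n2\log2+2\sqrt{\frac n\delta},
\]
which proves (\ref{eq:finite}). Finally take $\delta=n^{-1/2}$, average over the noise, and fix a good realization of the random code. The added error probability vanishes, and the rate loss tends to $\frac12\log2$. This proves (\ref{eq:half}).

\subsection{Derivation of Eqn. (\ref{eq:entropy}) and Proposition \ref{prop:mi}}
\label{app:entropy}

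Put $V=N+G$. Since $B\to N\to V$ is a Markov chain,
\[
I(B;V)\le I(N;V)=h(V)-\frac n2\log(2\pi ev).
\]
On the other hand, $h(B\mid V)\le h(B-V)$, and Gaussian vectors maximize entropy at a given second moment. Hence
\[
I(B;V)\ge h(B)-\frac n2\log\Big(\frac{2\pi e}{n}\,\E\|B-V\|^2\Big).
\]
As $\E\|B-V\|^2=\E\|B-N\|^2+nv$, inequality (\ref{eq:entropy}) follows.

In Proposition \ref{prop:mi}, each $T_w$ is a measure-preserving bijection, so $h(Y\mid W)=h(Z)$. Thus $h(Y)\ge h(Z)$, and $h(Y)$ is finite because $Y$ has finite second moments. Apply (\ref{eq:entropy}) with $B=Y$ and $N=Z$, and subtract $h(Z)$ from both sides.

\subsection{An Achievable Rate for the Two Examples}
\label{app:block}

Both (\ref{eq:digits}) and (\ref{eq:quiet}) have the form $Z_i=\zeta(\omega_i,\omega_{i+1})$, with $\omega_i$ independent and identically distributed (i.i.d.). Let $U_1,\dots,U_\ell$ be i.i.d.\ and independent of the noise. Consider the inputs $X_0=0$ and $X_i=\chi(U_i,Z_{i-1})$ for $1\le i\le\ell$, where $\chi$ is Borel and $\E X_i^2\le P$. We claim that
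\begin{equation}
\label{eq:block}
\CFB\ge\frac{1}{\ell+2}\,I(U_1^\ell;Y_0^\ell).
\end{equation}

Divide time into blocks with positions $0,\dots,\ell+1$. Use the rule above in each block, send zero in the last position, and discard the last output. The encoder can do this because $Z_{i-1}=Y_{i-1}-X_{i-1}$. The retained noise samples of different blocks depend on disjoint sets of the $\omega_i$. We thus obtain a memoryless channel from $U_1^\ell$ to $Y_0^\ell$. On it, i.i.d.\ random codes of any rate below $I(U_1^\ell;Y_0^\ell)$ have vanishing average error probability \cite{shannon}.

Under random coding, the block energies are i.i.d.\ with mean at most $\ell P<(\ell+2)P$. So the total energy exceeds $nP$ with vanishing probability. Let the encoder send zeros from the first time the budget would be exceeded. The constraint then holds for all noise sequences, and the error probability still vanishes. Fixing a good codebook proves (\ref{eq:block}).

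\subsection{Derivation of Proposition \ref{prop:sharp}}
\label{app:sharp}

The vector $V_1^\ell$ is uniform on the subset of $(0,1)^\ell$ where the second digit of each coordinate equals the first digit of the next. This subset has measure $q^{-(\ell-1)}$. On its support, the density of $Z_1^\ell$ is therefore $q^{\ell-1}$ times the $\mathcal N(0,PI_\ell)$ density, and
\begin{equation}
\label{eq:hZ}
h(Z_1^\ell)=\frac\ell2\log(2\pi eP)-(\ell-1)\log q .
\end{equation}
Without feedback we have $\E\|Y\|^2\le2nP$, so that
\[
I(X;Y)=h(Y)-h(Z)\le\frac n2\log2+(n-1)\log q .
\]
Fano's inequality gives the bound on $C$.

The scheme (\ref{eq:scheme}) with $U_i\sim\mathcal N(0,u)$ has the form required for (\ref{eq:block}): $D_i$ is a function of $Z_{i-1}$, and $\E X_i^2\le b^2P+u=P$. Its outputs are $Y_i=U_i+\tilde Z_i$, where $\tilde Z_i=Z_i+b\,\mu(D_i)$. The digit $D_i$ is the index of the interval, among $q$ consecutive intervals, that contains $Z_i$, and $\mu$ is increasing. So the map $Z_i\mapsto\tilde Z_i$ is an injective piecewise translation, and
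\begin{equation}
\label{eq:hZt}
h(\tilde Z_1^\ell)=h(Z_1^\ell).
\end{equation}

To bound the output entropy, let $Z_i'=\sqrt P\,\Phi^{-1}((D_i+F_i)/q)$ and $B_i=(1+b)Z_i'$. The $Z_i'$ are i.i.d.\ $\mathcal N(0,P)$, and $(D_i,Z_i')$ has the same law as $(D_i,Z_i)$. From
\[
B_i-\tilde Z_i=(1+b)\big(Z_i'-\mu(D_i)\big)-\big(Z_i-\mu(D_i)\big)
\]
we get $\E(B_i-\tilde Z_i)^2\le(2+b)^2d_q\le9d_q$. Inequality (\ref{eq:entropy}), with $N=\tilde Z_1^\ell$ and $G=U_1^\ell$, gives
\[
h(Y_1^\ell)\ge\frac\ell2\log\big(2\pi e(1+b)^2P\big)-\frac\ell2\log\Big(1+\frac{9d_q}{u}\Big).
\]
Together with (\ref{eq:hZ}) and (\ref{eq:hZt}), this yields
\begin{align*}
I(U_1^\ell;Y_0^\ell)&\ge h(Y_1^\ell)-h(\tilde Z_1^\ell)\\
&\ge(\ell-1)\log q+\ell\log(1+b)-\frac\ell2\log\Big(1+\frac{9d_q}{u}\Big).
\end{align*}
Letting $\ell\to\infty$ in (\ref{eq:block}) proves (\ref{eq:sharp}). Proposition \ref{prop:half} supplies the matching upper bound on $\CFB-C$.

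\subsection{Derivation of Proposition \ref{prop:small}}
\label{app:small}

We may assume $C<\infty$. We use the information-spectrum method \cite{vh}. At length $n$, let $p$ be a density of the absolutely continuous part of the law of $Z$. Set $p=+\infty$ on a Lebesgue-null set that carries the singular part. Then $p(Z)>0$ almost surely, and on $\{p<\infty\}$ the law of $Z$ is $p(z)\,dz$. For $G\sim\gamma_v$ independent of $Z$, let $p_v$ be the density of $Z+G$, which is positive and finite. Define
\[
\imath_v(z,g)=\log\frac{p(z)}{p_v(z+g)},\qquad
J(v)=\sup\Big\{a:\ \lim_{n\to\infty}\Pr[\imath_v(Z,G)\le na]=0\Big\}.
\]

\emph{Step 1: $J(v)\le C$ for $v<P$.} Draw codewords $G_m$ from $\gamma_v$, and on receiving $y$ accept those with $\imath_v(y-G_m,G_m)>na$. If $a<J(v)$, the transmitted codeword is accepted with probability tending to one. A codeword independent of the output is accepted with probability
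\[
\iint\gamma_v(g)\,p_v(y)\,\one\{p(y-g)>e^{na}p_v(y)\}\,dy\,dg\le e^{-na}.
\]
The transmitted codeword violates the power constraint with vanishing probability, and is then replaced by zero. Hence $C\ge a$.

\emph{Step 2: $\CFB\le J(v)+\frac12\log(1+P/v)$ for every $v>0$.} Take feedback codes that achieve a rate $R$. Form the sets (\ref{eq:A}) with $\phi=\gamma_v$, $\psi=\gamma_{v+P}$, and $L$ as in (\ref{eq:tail}) with $t=n\eta$, where $\eta>0$. On the event $\imath_v(z,g)\le\theta$ we have $p(z)\le e^\theta p_v(z+g)<\infty$. Substituting $y=z+g$ and using (\ref{eq:false}),
\[
\Pr[\imath_v(Z,G)\le\theta,\ (Z,G)\in\Ac_W]
\le e^\theta\int p_v(y)\Pr[(y-G,G)\in\Ac_W]\,dy\le\frac{e^\theta L}{M}.
\]
With $\theta=\log(M/L)-n\eta$, inequality (\ref{eq:miss}) gives
\[
\Pr[\imath_v(Z,G)\le\theta]\le\E\,e(Z)+\frac1{2n\eta^2}+e^{-n\eta}\ \longrightarrow\ 0 .
\]
So $J(v)\ge R-\frac12\log(1+P/v)-2\eta$, and $\eta$ is arbitrary.

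\emph{Step 3: $J(kv)\le kJ(v)$ for $v<P$.} This is an information-spectrum form of the submodularity of the entropy of sums \cite{madiman}. Let $G_1,\dots,G_k$ be i.i.d.\ with density $\gamma_v$ and independent of $Z$, and let $V_j=Z+G_1+\dots+G_j$. For $2\le j\le k$, put
\[
\rho_j=\frac{p_{(j-1)v}(V_{j-1})\ p_v(Z+G_j)}{p_{jv}(V_j)\ p(Z)},
\]
which is zero when $p(Z)=\infty$. Write $s=(j-1)v$, and let $g'$ stand for the value of $G_1+\dots+G_{j-1}$. Substituting $y=z+g'+g$,
\begin{align*}
\E\rho_j&\le\iiint\gamma_s(g')\gamma_v(g)\,\frac{p_s(z+g')\,p_v(z+g)}{p_{s+v}(z+g'+g)}\,dz\,dg'\,dg\\
&=\int\frac{(p_s*\gamma_v)(y)\ (p_v*\gamma_s)(y)}{p_{s+v}(y)}\,dy=\int p_{s+v}(y)\,dy=1 .
\end{align*}
Thus $\Pr[\log\rho_j>n\eta]\le e^{-n\eta}$. When $p(Z)<\infty$, telescoping gives
\begin{equation}
\label{eq:telescope}
\imath_{kv}(Z,G_1+\dots+G_k)=\sum_{j=1}^k\imath_v(Z,G_j)+\sum_{j=2}^k\log\rho_j .
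\end{equation}

Let $a>J(v)$. For some $\beta>0$ and infinitely many $n$, the events $\{\imath_v(Z,G_j)\le na\}$ have probability at least $\beta$. Given $Z$, they are independent and equally likely. By Jensen's inequality, their intersection has probability at least $\beta^k$, and on it $p(Z)<\infty$. For these $n$, (\ref{eq:telescope}) gives
\[
\Pr\big[\imath_{kv}(Z,G_1+\dots+G_k)\le nk(a+\eta)\big]\ge\beta^k-ke^{-n\eta}.
\]
Hence $J(kv)\le k(a+\eta)$, which proves the claim.

Combining the three steps, $\CFB\le kC+\frac12\log(1+P/(kv))$ for every $v<P$. Letting $v\uparrow P$ proves (\ref{eq:family}). If $C=0$, let $k\to\infty$. Otherwise take $k=\lceil1/\sqrt{2C}\,\rceil$, for which $kC\le C+\sqrt{C/2}$ and $\frac12\log(1+1/k)\le\sqrt{C/2}$.

\subsection{Derivation of Proposition \ref{prop:quiet}}
\label{app:quiet}

Without feedback, the input is independent of the state sequence $S$. Given $S$, the noise samples are independent Gaussians. By the maximum-entropy bound and the concavity of the logarithm,
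\[
\frac1nI(X;Y)\le\frac1nI(X;Y\mid S)\le\frac\alpha2\log(1+4\alpha)+\frac{1-\alpha}{2}\log(1+\alpha^3)\le2\alpha^2+\frac{\alpha^3}{2}.
\]
The right side equals $\frac89c+\frac4{27}c^{3/2}$, which is at most $c$. Fano's inequality gives $C\le c$ for every $A$.

With feedback, let $U_i\sim\mathcal N(0,0.9P/\alpha)$ and $X_i=U_i\,\one\{Z_{i-1}>A/2\}$. As $A\to\infty$ we have $\E X_i^2\to0.9P$, so (\ref{eq:block}) applies for large $A$. For $1\le i\le\ell$ define
\[
\tilde Y_i=\one\{Y_{i-1}>A/2\}\,\big(Y_i-A\,\one\{Y_i>A/2\}\big).
\]
For each realization of the $U_j,S_j,N_j$, and all sufficiently large $A$, we have $\tilde Y_i=S_i(U_i+\sigma_1N_i)$. This limit variable determines $S_i$ almost surely, and its mutual information with $U_i$ is $\frac\alpha2\log4.6$. The $U_i$ are independent, and mutual information is lower semicontinuous under weak convergence. Therefore
\[
\liminf_{A\to\infty}I(U_1^\ell;Y_0^\ell)\ge\sum_{i=1}^\ell\liminf_{A\to\infty}I(U_i;\tilde Y_i)\ge\ell\,\frac{\sqrt c}{3}\log4.6 .
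\]
Since $\log4.6>1.52$, choosing $\ell$ large and then $A$ large in (\ref{eq:block}) gives $\CFB\ge\frac12\sqrt c$. The upper bound on the supremum is Proposition \ref{prop:small}.

\subsection{Derivation of Proposition \ref{prop:mac}}
\label{app:mac}

Take feedback codes with $M_k$ messages for user $k$ that achieve $(R_1,\dots,R_K)$ with vanishing error probability. Now $w=(w_1,\dots,w_K)$, the input of user $k$ is $x_k(w,z)$, and $T_w(z)=z+\sum_kx_k(w,z)$. Call user $k$ active if $R_k>\frac12\log2$. Choose $\lambda<1$ close to one and $\eta>0$ small, so that
\[
R_k'=R_k-\Delta-3\eta>0\quad\text{for all active }k,\qquad\Delta=\tfrac12\log(1+1/\lambda).
\]
In the new system the inactive users are silent. Active user $k$ has $\lfloor e^{nR_k'}\rfloor$ independent codewords with density $\gamma_{\lambda P_k}$. Power violations have vanishing probability and are handled as before.

For a nonempty set $S$ of active users, put
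\[
x_S=\sum_{k\in S}x_k,\qquad P_S=\Big(\sum_{k\in S}\sqrt{P_k}\Big)^2,\qquad v_S=\lambda\sum_{k\in S}P_k,\qquad L_S=e^{n(|S|\Delta+\eta)} .
\]
Then $\|x_S\|^2\le nP_S$, and $1+P_S/v_S\le1+|S|/\lambda\le e^{2|S|\Delta}$ by the Cauchy--Schwarz inequality.

The decoder draws a uniform dummy tuple $w$. For a candidate tuple of codewords $(g_k)$, it computes $z=y-\sum_kg_k$ and the sums $g_S=\sum_{k\in S}g_k$. It accepts the tuple if $d(T_w(z))=w$ and
\[
\gamma_{v_S}(g_S)\le L_S\,\gamma_{v_S+P_S}\big(x_S(w,z)-g_S\big)\qquad\text{for every such }S .
\]
By (\ref{eq:tail}) and the reliability of the feedback code, the transmitted tuple is accepted with probability tending to one.

Consider a candidate whose messages are wrong exactly for the users in $S$. Condition on the output $y$, on the candidate's codewords outside $S$, and on all $w_k$ with $k\notin S$. Let $y'$ be $y$ minus those codewords. Then $z=y'-g_S$, where $g_S\sim\gamma_{v_S}$ is independent of the uniform tuple $w_S=(w_k)_{k\in S}$. The candidate is accepted with probability at most
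\[
\frac{L_S}{\prod_{k\in S}M_k}\sum_{w_S}\int\gamma_{v_S+P_S}\big(z+x_S(w,z)-y'\big)\,\one\{d(T_w(z))=w\}\,dz .
\]
The map $z\mapsto t=z+x_S(w,z)$ shifts each coordinate by a function of the earlier ones, so it is a measure-preserving bijection. Moreover, $T_w(z)$ can be computed from $t$ and $(w_k)_{k\notin S}$ alone, by running the encoders outside $S$ and adding their symbols to $t$ one at a time. Hence, for each $t$, at most one $w_S$ makes the indicator equal to one, and the sum of the integrals is at most one.

For large $n$ we have $M_k\ge e^{n(R_k-\eta)}$. Summing over the candidates that are wrong exactly on $S$, their total probability of acceptance is at most
\[
\exp\Big(n\sum_{k\in S}(R_k'-R_k+\eta)+n(|S|\Delta+\eta)\Big)=e^{-n(2|S|-1)\eta}\le e^{-n\eta}.
\]
There are finitely many sets $S$, so the error probability vanishes. Fixing good codebooks and a good $w$, and letting $\eta\to0$ and $\lambda\to1$, completes the proof.

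\end{document}
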